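\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notations}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{remark}[thm]{Remark}

\newcommand\A{{\bf A}}
\newcommand\B{{\bf B}}
\newcommand\X{{\bf X}}
\newcommand\U{{\bf U}}
\newcommand\M{{\bf M}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\T{{\mathbb T}}
\newcommand\Acal{{\mathcal A}}
\newcommand\Hcal{{\mathcal H}}
\newcommand\Ical{{\mathcal I}}
\newcommand\Ncal{{\mathcal N}}
\newcommand\BH{{\mathcal B(\mathcal H)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Trace formulas for commuting contractions]{A short proof of the trace formulas for tuples of commuting contractions}
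\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Skripka's first and second order trace formulas for tuples of commuting contractions. The second order formula follows from a computation with powers of a linear form and the Cauchy--Schwarz inequality, and it needs no assumption on the path joining the two tuples.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ and $B=A+V$ be self-adjoint operators. For $V$ in the trace class, Krein \cite{Krein} found a measure $\mu$, independent of the function $f$, with
\[
\Tr\big(f(B)-f(A)\big)=\int f'\,d\mu .
\]
For $V$ in the Hilbert--Schmidt class, Koplienko \cite{Kop} found a measure $\nu$ with
\[
\Tr\Big(f(B)-f(A)-\frac{d}{ds}\Big|_{s=0}f(A+sV)\Big)=\int f''\,d\nu .
\]
Dykema and Skripka \cite{DS} proved both formulas for contractions, with $\Tr$ replaced by any positive bounded trace $\tau$ on a normed ideal $\Ical$. Dixmier traces are among those allowed.

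Skripka \cite{S} then passed to several variables. Let $\A=(A_1,\dots,A_n)$ and $\B=(B_1,\dots,B_n)$ be tuples of commuting contractions, and put
\[
V_j=B_j-A_j,\qquad \X(t)=(1-t)\A+t\B .
\]
Write $\{\A,\B\}\in\Ncal_n$ if, for each $t\in[0,1]$, the tuple $\X(t)$ is commuting and has a dilation to commuting normal contractions. This condition forces $[V_i,V_j]=0$. Let $\Acal_n$ consist of the functions holomorphic on some polydisc in $\C^n$ with center $0$ and radius greater than $1$, and set
\[
\Rem(f)=f(\B)-f(\A)-\frac{d}{ds}\Big|_{s=0}f(\X(s)),\qquad \|T\|_2=\tau(T^*T)^{1/2}.
\]
The remaining terminology is explained in Section \ref{sec2}. The two main theorems of \cite{S} read as follows.

\begin{thm}[{\cite[Theorem 3.9]{S}}]\label{S1}
Let $\{\A,\B\}\in\Ncal_n$, let $V_1,\dots,V_n\in\Ical$, and let $\Omega=\T$. There are measures $\mu_1,\dots,\mu_n$ on $\Omega^n$ such that
\begin{gather}
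\|\mu_j\|\le\min\big\{\|\tau\|\,\|V_j\|_\Ical,\ \tau(|\re V_j|+|\im V_j|)\big\},\qquad \mu_j(\Omega^n)=\tau(V_j),\label{size1}\\
\tau\big(f(\B)-f(\A)\big)=\sum_{j=1}^n\int_{\Omega^n}\partial_jf\,d\mu_j,\qquad f\in\Acal_n.\label{tf1}
\end{gather}
If $\mu$ satisfies the one-variable case of \eqref{tf1} for the pair $(A_j,B_j)$, as the measure of \cite{DS} does, then
\begin{equation}\label{marg1}
\int_{\Omega^n}g(z_j)\,d\mu_j(z)=\int_\Omega g\,d\mu,\qquad g\in\Acal_1 .
\end{equation}
For self-adjoint tuples, all this holds with $\Omega=[-1,1]$ and real measures.
\end{thm}

\begin{thm}[{\cite[Theorem 4.8]{S}}]\label{S2}
Let $\{\A,\B\}\in\Ncal_n$, assume Hypotheses \ref{hyp}, and let $\Omega=\T$. There are measures $\nu_{ij}$, $1\le i\le j\le n$, on $\Omega^n$ such that
\begin{gather}
\|\nu_{ij}\|\le\tfrac12\|V_i\|_2\|V_j\|_2,\qquad \nu_{ij}(\Omega^n)=\tfrac12\tau(V_iV_j),\label{size2}\\
\tau\big(\Rem(f)\big)=\sum_{j}\int_{\Omega^n}\partial_j^2f\,d\nu_{jj}+2\sum_{i<j}\int_{\Omega^n}\partial_i\partial_jf\,d\nu_{ij},\qquad f\in\Acal_n.\label{tf2}
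\end{gather}
If $\nu$ satisfies the one-variable case of \eqref{tf2} for the pair $(A_j,B_j)$, as the measure of \cite{DS} does, then
\begin{equation}\label{marg2}
\int_{\Omega^n}g(z_j)\,d\nu_{jj}(z)=\int_\Omega g\,d\nu,\qquad g\in\Acal_1 .
\end{equation}
For self-adjoint tuples, all this holds with $\Omega=[-1,1]$ and real measures.
\end{thm}

Most of the difficulty lies in Theorem \ref{S2}. Its proof in \cite{S} differentiates $f(\X(t))$ twice and expresses the pure and the mixed terms through two kinds of divided differences. It then estimates these terms at every $t$, after extending the ideal and the trace to a dilation space. The later treatments, of higher order remainders in \cite{CGP} and of self-adjoint and dissipative tuples in \cite{CGPU}, also estimate derivatives along a commuting path.

We replace this scheme by one identity that involves only the endpoints. Let $\M_t$ be the commuting tuple of linear maps $T\mapsto tB_jT+(1-t)TA_j$, $1\le j\le n$. Then, for polynomials $f$,
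\begin{equation}\label{key}
\tau\big(\Rem(f)\big)=\sum_{i,j=1}^n\int_0^1(1-t)\,\tau\Big(V_i\cdot\big[(\partial_i\partial_jf)(\M_t)V_j\big]\Big)\,dt .
\end{equation}
Since \eqref{key} is linear in $f$, it suffices to check it for $f(z)=(\xi_1z_1+\dots+\xi_nz_n)^m$, which takes a few lines (Lemma \ref{identity}). The Cauchy--Schwarz inequality then bounds all the terms, pure and mixed, in the same way (Theorem \ref{estimate}). No second operator derivatives, divided differences, or extensions of the trace are needed.

The argument also proves more. In Theorem \ref{main2}, only $\A$ and $\B$ need to have dilations, and the $V_j$ need not commute. In particular, \eqref{tf2} holds for any two commuting pairs of contractions, and for any two commuting tuples of self-adjoint contractions, whose differences lie in $\Ical^{1/2}$ (Corollary \ref{cor}). For Theorem \ref{S1} we keep the plan of \cite{S}, which goes back to \cite{BS72}, and shorten it so that only von Neumann's inequality is used. We do not address the question of \cite{APP} whether \eqref{tf1} holds without a commuting path.

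Several ingredients are known. In one variable, the endpoint form \eqref{three} of the remainder and its simplification under the trace are standard; see, e.g., \cite[Section 4]{CCGP}. For Hermitian matrices, \eqref{key} amounts to the computation behind Klein's inequality. Lifting one-variable formulas by means of linear forms is familiar from the Weyl calculus \cite{An} and from Kergin interpolation \cite{Mi}. The bound \eqref{variation} is a version for positive operators of \cite[Lemma 5.8]{DS} and of the Hilbert--Schmidt estimate for double operator integrals \cite{BS03}. The final passage from functionals to measures is as in \cite{DS,S}. None of the results of these papers is used in the proofs below.

\section{Preliminaries and notations.}\label{sec2}

\paragraph{\bf Multivariate operator functions.}
Let $\X$ be any $n$-tuple of bounded operators on a separable Hilbert space $\Hcal$, and let $k$ be a multi-index. Denote by $\X^k$ the average of the products $X_{j_1}\cdots X_{j_{|k|}}$ in which each index $j$ occurs $k_j$ times. For $f=\sum_kc_kz^k\in\Acal_n$, put $f(\X)=\sum_kc_k\X^k$ whenever this series converges absolutely. For commuting tuples, and so along the whole path in Theorems \ref{S1} and \ref{S2}, this is the usual functional calculus. The averaging serves only to define $\Rem(f)$ when the path does not commute. Functions given by their Taylor series on a cube $(-1-\epsilon,1+\epsilon)^n$, which are used in \cite{S} in the self-adjoint case, are restrictions of members of $\Acal_n$.

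\begin{notation}\label{not}
Throughout, $\A$ and $\B$ are tuples of commuting contractions. For $\xi\in\C^n$ and $m\ge0$, let
\[
f_{\xi,m}(z)=\Big(\sum_j\xi_jz_j\Big)^m,\qquad a=\sum_j\xi_jA_j,\qquad b=\sum_j\xi_jB_j,\qquad v=b-a .
\]
We write $\|g\|_K=\sup_K|g|$.
\end{notation}

The multinomial formula gives
\begin{equation}\label{ridge}
f_{\xi,m}(\X(t))=(a+tv)^m .
\end{equation}
\emph{The functions $f_{\xi,m}$ span all polynomials.} Indeed, if a linear functional $\ell$ annihilates them, then $\sum_{|k|=m}\frac{m!}{k!}\xi^k\ell(z^k)=0$ for all $\xi$ and $m$, so $\ell(z^k)=0$ for all $k$.

A \emph{normal dilation} of a commuting tuple $\X$ is a tuple $\U$ of commuting normal contractions on a Hilbert space containing $\Hcal$ such that $g(\X)=P_\Hcal\, g(\U)|_\Hcal$ for all polynomials $g$. By the maximum principle, $\|g\|_{\overline\D^n}=\|g\|_{\T^n}$. Hence a tuple with a normal dilation satisfies von Neumann's inequality
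\begin{equation}\label{vN}
\|g(\X)\|\le\|g\|_{\Omega^n}\quad\text{for all polynomials }g,
\end{equation}
with $\Omega=\T$. A commuting tuple of self-adjoint contractions is its own normal dilation, and it satisfies \eqref{vN} with $\Omega=[-1,1]$.

Our measures all come from the following form of the Hahn--Banach and Riesz theorems.

\begin{lemma}\label{riesz}
Let $K\subset\C^n$ be compact, and let $\Lambda$ be a linear functional on polynomials with $|\Lambda(g)|\le c\|g\|_K$. Then $\Lambda(g)=\int_Kg\,d\mu$ for a measure $\mu$ with $\|\mu\|\le c$. If $K\subset\R^n$ and $\Lambda$ is real on polynomials with real coefficients, then $\mu$ can be chosen real.
\end{lemma}

\begin{proof}
Extend $\Lambda$ to $C(K)$ with norm at most $c$, and represent the extension by a measure. In the second case, take the real part of that measure.
\end{proof}

\paragraph{\bf Normed ideals.}
We fix an ideal $\Ical$ of $\BH$ with a complete norm satisfying
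\[
\|CTD\|_\Ical\le\|C\|\,\|T\|_\Ical\|D\|,\qquad \|T\|\le\text{const}\cdot\|T\|_\Ical
\qquad(T\in\Ical,\ C,D\in\BH).
\]
We also fix a positive bounded linear functional $\tau$ on $\Ical$, of norm $\|\tau\|$, with $\tau(CT)=\tau(TC)$ for such $T$ and $C$. Positivity implies $\tau(T^*)=\overline{\tau(T)}$.

Let $T=U|T|$ be the polar decomposition of $T\in\Ical$. The functional $C\mapsto\tau(|T|C)$ is positive on $\BH$, because $\tau(|T|C^*C)=\tau(C|T|C^*)\ge0$. Its norm is therefore $\tau(|T|)$, and
\begin{equation}\label{holder}
|\tau(TC)|=|\tau(|T|CU)|\le\tau(|T|)\,\|C\| .
\end{equation}
Writing $\tau(|T|)=\tau(U^*T)$ and applying \eqref{holder} to $\re T$ and $\im T$, we also get
\begin{equation}\label{min}
\tau(|T|)\le\min\big\{\|\tau\|\,\|T\|_\Ical,\ \tau(|\re T|+|\im T|)\big\}.
\end{equation}

For the second order formula we make the same assumptions on the ideal as \cite{S}.

\begin{hyp}\label{hyp}
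The ideal $\Ical^{1/2}=\{T:\,T^*T\in\Ical\}$ carries an ideal norm such that $\|ST\|_\Ical\le\|S\|_{\Ical^{1/2}}\|T\|_{\Ical^{1/2}}$ for $S,T\in\Ical^{1/2}$, and $V_1,\dots,V_n\in\Ical^{1/2}$.
\end{hyp}

For $T=U|T|\in\Ical^{1/2}$ we have $\tau(TT^*)=\tau(U|T|^2U^*)=\tau(T^*T)$. Polarization and the Cauchy--Schwarz inequality for the form $\tau(S^*T)$ then give
\begin{equation}\label{CS}
\tau(ST)=\tau(TS),\qquad|\tau(ST)|\le\|S\|_2\|T\|_2\qquad(S,T\in\Ical^{1/2}).
\end{equation}

\begin{lemma}\label{poly}
If $V_1,\dots,V_n\in\Ical$ and \eqref{tf1} holds for polynomials, then it holds on $\Acal_n$. The same is true of \eqref{tf2} under Hypotheses \ref{hyp}.
\end{lemma}

\begin{proof}
For a word $w(\X)=X_{j_1}\cdots X_{j_m}$, telescoping gives
\[
w(\B)-w(\A)=\sum_{p=1}^mA_{j_1}\cdots A_{j_{p-1}}V_{j_p}B_{j_{p+1}}\cdots B_{j_m}.
\]
The derivative of $w(\X(s))$ at $0$ is the same sum with each $B_j$ replaced by $A_j$. Subtracting it and telescoping again leaves $\binom m2$ products, each consisting of contractions and two of the $V_j$. Thus, in the respective cases,
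\[
\|\B^k-\A^k\|_\Ical\le|k|\max_j\|V_j\|_\Ical,\qquad \|\Rem(z^k)\|_\Ical\le|k|^2\max_j\|V_j\|^2_{\Ical^{1/2}} .
\]
Let $f=\sum c_kz^k\in\Acal_n$. The series for $f(\X(s))$ converges uniformly for small complex $s$, so it can be differentiated termwise at $0$. Hence $f(\B)-f(\A)=\sum c_k(\B^k-\A^k)$ and $\Rem(f)=\sum c_k\Rem(z^k)$ in the operator norm. Since $\sum|k|^2|c_k|<\infty$, the relevant series also converges in $\Ical$, to the same sum. The series for $\partial_jf$ and $\partial_i\partial_jf$ converge uniformly on $\overline\D^n$, so both sides of each formula can be summed termwise.
\end{proof}

\begin{remark}
Completeness of $\Ical$ is used only in Lemma \ref{poly}. It is tacit in \cite{S}, where the same series are summed in $\Ical$; without it, $f(\B)-f(\A)$ may fail to lie in $\Ical$. For an incomplete ideal, our proofs apply unchanged if the traces in \eqref{tf1} and \eqref{tf2} are taken term by term.
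\end{remark}

\section{First order derivatives.}

\begin{thm}\label{main1}
Let $V_1,\dots,V_n\in\Ical$. Suppose that $\X(t)$ is a commuting tuple satisfying \eqref{vN} for every $t\in[0,1]$. Then there are measures $\mu_j$ on $\Omega^n$ satisfying \eqref{size1}--\eqref{marg1}, with $\|\mu_j\|\le\tau(|V_j|)$. They can be chosen real if the tuples are self-adjoint and $\Omega=[-1,1]$. In particular, Theorem \ref{S1} holds.
\end{thm}

\begin{proof}
For a polynomial $g$, set
\[
\Lambda_j(g)=\int_0^1\tau\big(V_j\,g(\X(t))\big)\,dt .
\]
Let $m\ge1$. The derivative $\frac d{dt}(a+tv)^m=\sum_{p+q=m-1}(a+tv)^pv(a+tv)^q$ is a polynomial in $t$ with coefficients in $\Ical$. Integrating it, taking the trace, and using \eqref{ridge}, we obtain
\[
\tau(b^m-a^m)=\int_0^1m\,\tau\big(v(a+tv)^{m-1}\big)\,dt=\sum_j\Lambda_j(\partial_jf_{\xi,m}).
\]
By linearity, $\tau(f(\B)-f(\A))=\sum_j\Lambda_j(\partial_jf)$ for every polynomial $f$.

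By \eqref{holder} and \eqref{vN}, $|\Lambda_j(g)|\le\tau(|V_j|)\|g\|_{\Omega^n}$. For self-adjoint tuples and $g$ with real coefficients, $V_j$ and $g(\X(t))$ are self-adjoint, so $\Lambda_j(g)$ is real. Let $\mu_j$ represent $\Lambda_j$ as in Lemma \ref{riesz}. Then \eqref{size1} follows from \eqref{min} and $\Lambda_j(1)=\tau(V_j)$, and \eqref{tf1} follows from Lemma \ref{poly}. Finally, let $G'=g$ and take $f(z)=G(z_j)$ in \eqref{tf1}. This shows that both sides of \eqref{marg1} equal $\tau(G(B_j)-G(A_j))$.
\end{proof}

\section{Second order remainders.}

Hypotheses \ref{hyp} are in force in this section. The $2n$ linear maps
\[
L_jT=B_jT,\qquad R_jT=TA_j\qquad(T\in\Ical^{1/2})
\]
commute with each other. So $g(\M_t)$ is defined for every polynomial $g$, where $\M_t=(tL_j+(1-t)R_j)_{j=1}^n$. Explicitly, if $g(tx+(1-t)y)=\sum c_{\alpha\beta}(t)x^\alpha y^\beta$, then
\begin{equation}\label{explicit}
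g(\M_t)T=\sum c_{\alpha\beta}(t)\,\B^\alpha T\A^\beta .
\end{equation}
Define
\[
\Lambda_{ij}(g)=\int_0^1(1-t)\,\tau\big(V_i\cdot[g(\M_t)V_j]\big)\,dt .
\]
The integrand is a polynomial in $t$. We first prove \eqref{key}.

\begin{lemma}\label{identity}
For every polynomial $f$, we have $\tau(\Rem(f))=\sum_{i,j=1}^n\Lambda_{ij}(\partial_i\partial_jf)$.
\end{lemma}

\begin{proof}
We may assume that $f=f_{\xi,m}$ with $m\ge2$, since both sides vanish for $m\le1$. By \eqref{ridge} and the telescoping identities
\[
b^r-a^r=\sum_{p+q=r-1}a^pvb^q=\sum_{p+q=r-1}b^qva^p,
\]
we have
\begin{equation}\label{three}
\Rem(f)=\sum_{p+r=m-1}a^pv(b^r-a^r)=\sum_{p+q+p'=m-2}a^pv\,b^qv\,a^{p'} .
\end{equation}
Under the trace the two outer powers merge, and so
\begin{equation}\label{left}
\tau(\Rem(f))=\sum_{p+q=m-2}(p+1)\,\tau(vb^qva^p).
\end{equation}
On the other hand, $\partial_i\partial_jf=m(m-1)\xi_i\xi_jf_{\xi,m-2}$. The binomial formula gives
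\[
\sum_{i,j}\Lambda_{ij}(\partial_i\partial_jf)=\sum_{p+q=m-2}\frac{m!}{p!\,q!}\int_0^1t^q(1-t)^{p+1}\,dt\ \ \tau(vb^qva^p).
\]
The integral equals $q!\,(p+1)!/m!$, so this expression agrees with \eqref{left}.
\end{proof}

\begin{thm}\label{estimate}
Suppose that $\A$ and $\B$ have normal dilations whose joint spectra lie in a compact convex set $K\subset\C^n$. Then, for every polynomial $g$,
\[
|\Lambda_{ij}(g)|\le\tfrac12\|V_i\|_2\|V_j\|_2\,\|g\|_K .
\]
\end{thm}

\begin{proof}
Partition $K$ into finitely many nonempty Borel sets $\delta_k$ of diameter at most $\varepsilon$, and choose $\zeta_k\in\delta_k$. Let $E$ and $F$ be the joint spectral measures of the dilations of $\B$ and $\A$, respectively, and put
\[
P_k=P_\Hcal E(\delta_k)|_\Hcal,\qquad Q_k=P_\Hcal F(\delta_k)|_\Hcal .
\]
These operators are positive, and $\sum_kP_k=\sum_kQ_k=I$. By the spectral theorem, $\sum_k\zeta_k^\alpha P_k\to\B^\alpha$ and $\sum_l\zeta_l^\beta Q_l\to\A^\beta$ in the operator norm as $\varepsilon\to0$. The bilinear form $(C,D)\mapsto\tau(V_iCV_jD)$ is bounded on $\BH$ by Hypotheses \ref{hyp}. Hence \eqref{explicit} yields
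\begin{equation}\label{sum}
\tau\big(V_i\cdot[g(\M_t)V_j]\big)=\lim_{\varepsilon\to0}\sum_{k,l}g\big(t\zeta_k+(1-t)\zeta_l\big)\,\tau(V_iP_kV_jQ_l).
\end{equation}

Put $S_{kl}=Q_l^{1/2}V_iP_k^{1/2}$ and $T_{kl}=P_k^{1/2}V_jQ_l^{1/2}$, so that $\tau(V_iP_kV_jQ_l)=\tau(S_{kl}T_{kl})$. We have
\[
\sum_{k,l}\|T_{kl}\|_2^2=\sum_{k,l}\tau(V_j^*P_kV_jQ_l)=\|V_j\|_2^2,
\]
and likewise $\sum_{k,l}\|S_{kl}\|_2^2=\|V_i\|_2^2$. By \eqref{CS} and the Cauchy--Schwarz inequality for sums,
\begin{equation}\label{variation}
\sum_{k,l}|\tau(V_iP_kV_jQ_l)|\le\|V_i\|_2\|V_j\|_2 .
\end{equation}
For $t\in[0,1]$, the points $t\zeta_k+(1-t)\zeta_l$ lie in $K$. Thus \eqref{sum} is at most $\|V_i\|_2\|V_j\|_2\|g\|_K$ in absolute value. It remains to integrate against $(1-t)\,dt$.
\end{proof}

\begin{thm}\label{main2}
Suppose that each of $\A$ and $\B$ has a normal dilation. Then there are measures $\nu_{ij}$ satisfying \eqref{size2}--\eqref{marg2} with $\Omega=\T$. If the tuples are self-adjoint, the same holds with $\Omega=[-1,1]$ and real measures. In particular, Theorem \ref{S2} holds.
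\end{thm}

\begin{proof}
Apply Theorem \ref{estimate} with $K=\overline\D^n$, or with $K=[-1,1]^n$ in the self-adjoint case. In either case $\|g\|_K=\|g\|_{\Omega^n}$. By Lemma \ref{riesz}, the functional $\frac12(\Lambda_{ij}+\Lambda_{ji})$ is represented by a measure $\nu_{ij}$ on $\Omega^n$ with $\|\nu_{ij}\|\le\frac12\|V_i\|_2\|V_j\|_2$. By \eqref{CS}, the mass of $\nu_{ij}$ is $\frac14\tau(V_iV_j+V_jV_i)=\frac12\tau(V_iV_j)$.

For self-adjoint tuples,
\[
\overline{\tau(V_i\B^\alpha V_j\A^\beta)}=\tau(V_j\B^\alpha V_i\A^\beta).
\]
So $\Lambda_{ij}+\Lambda_{ji}$ is real on polynomials with real coefficients, and $\nu_{ij}$ can be chosen real.

Lemmas \ref{identity} and \ref{poly} give \eqref{tf2}. Finally, let $G''=g$ and take $f(z)=G(z_j)$. The left side of \eqref{tf2} becomes the trace of the one-variable remainder of $G$ for the pair $(A_j,B_j)$, which proves \eqref{marg2}.
\end{proof}

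\begin{cor}\label{cor}
Under Hypotheses \ref{hyp}, the following hold with no assumption on the commutators $[V_i,V_j]$.
\begin{enumerate}[(i)]
\item If $n=2$, then there are measures on $\T^2$ satisfying \eqref{size2}--\eqref{marg2}.
\item If $\A$ and $\B$ are self-adjoint, then there are real measures satisfying \eqref{size2}--\eqref{marg2} that are supported in the convex hull of the joint spectra of $\A$ and $\B$.
\end{enumerate}
\end{cor}

\begin{proof}
By Ando's theorem \cite{Ando}, every commuting pair of contractions dilates to a commuting pair of unitaries. This gives (i). For (ii), repeat the proof of Theorem \ref{main2} with $K$ equal to that convex hull.
\end{proof}

Part (ii) applies, for instance, to the real and imaginary parts of any two normal contractions whose difference $V$ lies in $\Ical^{1/2}$. The measures of \cite[Corollary 4.9]{S} on $\overline\D$ therefore exist without the condition $[\re V,\im V]=0$ imposed there.

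\end{document}
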